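# Strictly convex norms with few distances in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $d$-dimensional normed space, $d\ge3$. If $X$ is Euclidean, the Erdős distance conjecture asserts that $n$ points of $X$ determine at least $cn^{2/d}$ distances. We show that this bound fails by a power of $n$ for strictly convex norms. We construct a uniformly convex norm, and also a $C^\infty$ strictly convex norm, in which for every $n$ some $n$ points determine at most $(d-1)n^{1/(d-1)}$ distances. Both norms can be arbitrarily close to the Euclidean one. The points are in convex position, and for such sets no norm allows a smaller order of growth.

## §0. INTRODUCTION

The Erdős distance problem concerns the least number of distances among $n$ points. For a $d$-dimensional normed space $X$ with unit ball $BX$ and a finite set $A\subset X$, put
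$$\Delta_X(A)=\{\|a-a'\|_X:\ a,a'\in A,\ a\ne a'\},\qquad g_X(n)=\min_{|A|=n}|\Delta_X(A)|.$$
(The notation $U\ll V$, or $V\gg U$, means that $|U|\le CV$ with a constant $C$.) In the Euclidean space $l_2^d$ the integer lattice gives $g_X(n)\ll n^{2/d}$, and the conjecture that this exponent is correct goes back to Erdős [E46]. Guth and Katz [GK15] proved it for $d=2$, and Tidor, Yu and Zakharov [TYZ26] treated $d=3$. The recent preprint [O26] announces that
$$g_{l_2^d}(n)\gg n^{2/d}\qquad(d\ge3).\tag{0.1}$$

For other norms the answer can be different. The lattice has only $O(n^{1/d})$ distances in $l_\infty^d$, and Swanepoel [S99] conjectured that this example is extremal. At the other end, Alon, Bucić and Sauermann [ABS25] showed that $g_X(n)=n-o(n)$ for a norm that is typical in the sense of Baire category.

In the plane, all known examples with an exponent below the Euclidean one come from flat pieces of $\partial BX$. Iosevich and Łaba [IŁ04] and Konyagin and Łaba [KŁ04] proved that if a well-distributed set has $o(N^{3/2})$ distances up to $N$, then $BX$ is a polygon with finitely or infinitely many sides. For arbitrary planar sets, $g_X(n)$ has order $n^{1/2}$ when $\partial BX$ contains a segment. When it does not, the crossing number method [Sz97] gives $g_X(n)\gg n^{2/3}$. Garibaldi [G04] and MacArthur and Sheffer [MS26] obtained larger exponents under further hypotheses. In dimensions $d\ge3$, Iosevich and Rudnev [IR04] established the exponent $2/d$ for lattices and smooth norms with non-vanishing curvature.

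These results raise the question whether the exponent $2/d$ persists whenever $BX$ is strictly convex. To our knowledge, no counterexample was known in any dimension. We show that the answer is negative for every $d\ge3$, even if $\partial BX$ is nowhere close to flat. We write $|x|$ for the Euclidean norm. A set $A$ is *in convex position* if each of its points maximizes some nonzero linear functional on $A$.

**Theorem 1.** *Let $d\ge3$ and $\delta>0$. There is a seminorm $H$ on $\mathbb R^d$ with $H(x)\le\delta|x|$ such that the norm $\|x\|_X=|x|+H(x)$ has the following property. For every $m\ge2$ there is a set $A$ in convex position with*
$$|A|=m^{d-1},\qquad|\Delta_X(A)|\le(d-1)(m-1).\tag{0.2}$$
*In particular, $g_X(n)\le(d-1)n^{1/(d-1)}$ for all $n$.*

Such a norm is uniformly convex, with a modulus of convexity of the same quadratic order as the Euclidean one. For $d=3$ it allows $2\sqrt n$ distances in place of the $n^{2/3}$ in (0.1). Smoothness does not restore (0.1) either. We call a norm *smooth* if it is $C^\infty$ away from the origin.

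**Theorem 2.** *Let $d\ge3$. Every norm on $\mathbb R^d$ can be approximated, uniformly on the unit sphere, by smooth strictly convex norms $\|\cdot\|_X$ such that*

*(i) the Gaussian curvature of $\partial BX$ is positive at all but at most $2(d-1)$ points;*

*(ii) for every $m\ge2$ there is a set $A$ in convex position satisfying (0.2).*

An elementary argument shows that these examples are optimal among sets in convex position.

**Theorem 3.** *Let $X$ be any normed space of dimension $d\ge2$, and let $A\subset X$ be a set of $n\ge2$ points in convex position. Then $|\Delta_X(A)|\gg n^{1/(d-1)}$, with a constant depending only on $d$.*

A set of $n$ points with $t$ distances has at least $(n-1)/t$ points on one sphere, and these are in convex position. We therefore get the following.

**Corollary 1.** *For $d\ge3$, let $\alpha_d$ be the infimum of $\liminf_{n\to\infty}\log g_X(n)/\log n$ over all strictly convex $d$-dimensional spaces $X$. Then*
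$$\frac1d\le\alpha_d\le\frac1{d-1}<\frac2d.$$
*The same holds if $X$ is also required to be smooth.*

Thus, as $d\to\infty$, the exponent for strictly convex norms is asymptotic to that of the cube, which is half the Euclidean exponent. We have not determined $\alpha_d$ exactly. Our sets involve $d-1$ widely separated scales, so they are far from well-distributed, and the method gives nothing in the plane. It would be interesting to know whether (0.1) holds for every fixed smooth norm whose curvature is positive everywhere. By the remark at the end of §3, the constant would have to depend on the norm.

The starting point of the proof is Lenz's example [E60] of two circles in $\mathbb R^4$ whose mutual distances are all equal. The closest earlier work is that of Swanepoel and Valtr [SV10], who obtained configurations of this kind, with a bounded number of parts, in strictly convex spaces of dimension at least three. The use of one spare dimension to perturb a $(d-1)$-dimensional product has a precedent in the acute sets of Gerencsér and Harangi [GH19].

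Here we produce Lenz's phenomenon for arbitrarily many parts at once, and then repeat it inside each part. We begin with $m$ points on an arc. We replace each point by a much shorter arc carrying $m$ points, without changing the distances between points on different arcs. The tangent vectors of the new arcs allow us to repeat the operation at the cost of one dimension. The norm is chosen only at the end.

## §1. INTERPOLATION BY CONVEX FUNCTIONS

We write $\hat v=v/|v|$, and $|\ell|$ for the Euclidean norm of a linear functional $\ell$. A *cone* is an open subset of $\mathbb R^d\setminus\{0\}$ invariant under positive dilations.

Let $\mathcal C$ be the class of convex functions on $\mathbb R^d$ that are positively homogeneous of degree one and $C^\infty$ away from $0$. It contains all linear functionals. We give it the topology of $C^\infty(S^{d-1})$. A function $G\in\mathcal C$ is *curved* at $x\neq0$ if its Hessian at $x$ has rank $d-1$. For a smooth norm this means that the unit sphere has positive Gaussian curvature in the direction $x$. The class $\mathcal C$, its topology and the notion of being curved do not depend on the choice of the Euclidean structure.

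A *family* is a finite collection of pairs $(v_i,\ell_i)$, where $v_i\ne0$ is a vector and $\ell_i$ is a linear functional. We want to find a norm taking the values $\ell_i(v_i)$ at the points $v_i$, and we use two sufficient conditions for this.

Fix $c\in(0,1)$. A family is *round* if
$$(\ell_i-\ell_j)(\hat v_i)>\frac c2|\hat v_i-\hat v_j|^2\qquad(i\ne j).\tag{1.1}$$

Let $\mathcal U\subset\mathcal C$ be open. A family is *$\mathcal U$-smooth* if there are cones $W_i\ni v_i$ and open sets $\mathcal U_i\ni\ell_i$ in $\mathcal C$ with the following property: for every choice of $G_i\in\mathcal U_i$, some $G\in\mathcal U$ coincides with $G_i$ on $W_i$ for all $i$.

Neither condition changes if the $v_i$ are multiplied by positive numbers.

An *$(\alpha,\beta)$-splitting* of a family, with constant $C$, is obtained by replacing each pair $(v_i,\ell_i)$ with at least one and at most $C$ pairs $(v_{is},\ell_{is})$ such that
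$$|\hat v_{is}-\hat v_i|\le C\alpha,\qquad|\ell_{is}-\ell_i|\le C\beta,\qquad(\ell_{is}-\ell_{is'})(\hat v_{is})\ge\alpha\beta/C\quad(s'\ne s).\tag{1.2}$$

**Lemma 1.1.** *Fix a family and a constant $C$, and let $\alpha,\beta>0$.*

*(i) If the family is round, then so is every $(\alpha,\beta)$-splitting of it, provided that $\beta$ is small enough and $\alpha$ is small enough in terms of $\beta$.*

*(ii) If the family is $\mathcal U$-smooth, then so is every $(\alpha,\beta)$-splitting of it, provided that $\alpha$ is small enough and $\beta$ is small enough in terms of $\alpha$.*

*Proof.* (i) For pairs with different indices $i$, inequality (1.1) persists by continuity. For pairs with the same $i$, it follows from (1.2) once $\alpha\beta/C>2C^2\alpha^2$.

(ii) We use a homogeneous form of the standard regularized maximum (cf. [D12, Lemma I.5.18]). Let $\rho\ge0$ be an even $C^\infty$ function supported in $[-1/2,1/2]$, with integral $1$. Put
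$$P(y_1,\dots,y_N,r)=\int\max_i(y_i+rh_i)\prod_i\rho(h_i)\,dh.$$
The function $P$ is convex, positively homogeneous, nondecreasing in each $y_i$, and $C^\infty$ for $r>0$. It is even in $r$, and hence nondecreasing in $r\ge0$. Consequently, for $r>0$ the formula
$$M_r(G_1,\dots,G_N)(x)=P(G_1(x),\dots,G_N(x),r|x|)$$
defines a continuous symmetric map $\mathcal C^N\to\mathcal C$. Its value differs from $\max_iG_i(x)$ by at most $r|x|$, and
$$M_r(G_1,\dots,G_N)(x)=G_i(x)\quad\text{if }G_i(x)-G_j(x)\ge r|x|\text{ for all }j\ne i.\tag{1.3}$$

Take $\alpha$ so small that (1.2) forces $v_{is}\in W_i$. Put $r=\alpha/(3C)$ and $\lambda_{is}=(\ell_{is}-\ell_i)/\beta$. Then
$$M_{r\beta}\big((\ell_{is})_s\big)=\ell_i+\beta M_r\big((\lambda_{is})_s\big).$$
Since $|\lambda_{is}|\le C$, for fixed $\alpha$ the functions $M_r((\lambda_{is})_s)$ stay in a compact subset of $\mathcal C$. So the left side belongs to $\mathcal U_i$ when $\beta$ is small.

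If each $G_{is}\in\mathcal C$ is close enough to $\ell_{is}$, then $G_i=M_{r\beta}((G_{is})_s)$ also belongs to $\mathcal U_i$. By (1.3), $G_i=G_{is}$ on the cone
$$W_{is}=\{x\in W_i:\ (\ell_{is}-\ell_{is'})(x)>2r\beta|x|\text{ for all }s'\ne s\},$$
which contains $v_{is}$. The function $G\in\mathcal U$ that corresponds to the $G_i$ therefore agrees with $G_{is}$ on $W_{is}$. ∎

## §2. CONSTRUCTION OF THE POINT SETS

Let $e_1,\dots,e_d$ be an orthonormal basis with coordinate functionals $x_1,\dots,x_d$, and let $\delta>0$. We treat two cases together. For $1\le j\le d-1$, call a family *$j$-good* if all its pairs satisfy
$$|\hat v-e_j|+|\ell-x_j|<\delta\tag{2.1}$$
and if, in addition,

- in case (R), it is round;
- in case (S), it is $\mathcal U_j$-smooth, where $\mathcal U_j$ is a given open neighborhood of $x_j$ in $\mathcal C$.

The single pair $(e_j,x_j)$ is $j$-good in both cases. Since (2.1) is an open condition, Lemma 1.1 applies to $j$-good families.

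**Proposition 2.1.** *Let $d\ge3$ and $m\ge2$. In either case there are a set $A$ of $m^{d-1}$ points in convex position, a set $D$ of at most $(d-1)(m-1)$ numbers, and $j$-good families $\mathcal F_j$, $1\le j\le d-1$, with the following property. Every nonzero vector of $A-A$ has the form $\pm\lambda v$, where $\lambda>0$, $(v,\ell)$ belongs to some $\mathcal F_j$, and $\ell(\lambda v)\in D$.*

*Proof.* We index points by words $a,b\in\{1,\dots,m\}^k$. If $a$ and $b$ first differ at place $j$, and $a_j-b_j=h>0$, we write $a>b$ and say that $(a,b)$ has *level* $j$ and *type* $(j,h)$. The word $a$ followed by the letter $s$ is denoted by $as$.

For $0\le k\le d-2$, put $V_k=\operatorname{span}(e_1,\dots,e_{k+1},e_d)$. A *configuration of depth $k$* consists of

- vectors $p_a,w_a,n_a\in V_k$, for all words $a$ of length $k$;
- linear functionals $\nu_a$, $\xi_a$, and $\ell_{ab}$ for $a>b$, all vanishing on $V_k^\perp$;
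- numbers $t(j,h)>0$, for $1\le j\le k$ and $1\le h<m$.

These must satisfy the following conditions.

(C1) $\ell_{ab}(p_a-p_b)=t(j,h)$ if $(a,b)$ has type $(j,h)$.

(C2) For each $j\le k$, the pairs $(p_a-p_b,\ell_{ab})$ with $(a,b)$ of level $j$ form a $j$-good family.

(C3) $\ell_{ab}(w_a)=\ell_{ab}(w_b)=0$ and $\ell_{ab}(n_a)<0<\ell_{ab}(n_b)$.

(C4) $\nu_a(w_a)=0$, $\nu_a(n_a)<0$, and $\nu_a(p_b-p_a)<0$ for $b\ne a$.

(C5) The pairs $(w_a,\xi_a)$ form a $(k+1)$-good family, $\xi_a(w_a)>0$, and no two of the $w_a$ are parallel.

The point $p_a$ will be replaced by an arc that has direction $w_a$ and bends towards $n_a$. In depth $0$ there is only the empty word, and we take
$$p=0,\quad w=e_1,\quad n=e_d,\quad\nu=-x_d,\quad\xi=x_1.$$
Suppose now that a configuration of depth $k$ is given.

**Step 1. Replacing points by arcs.** Rescaling $w_a$ and adding a multiple of $w_a$ to $n_a$, we may assume that $\xi_a(w_a)=1$ and $\xi_a(n_a)=0$. By (C4), the vectors $w_a$ and $n_a$ are independent. So there is a functional $\omega_a$, vanishing on $V_k^\perp$, with $\omega_a(w_a)=0$ and $\omega_a(n_a)=1$.

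Let $\varepsilon,\kappa,\mu$ be small positive parameters, and put $\theta=\sqrt{\kappa\mu}$. In this step the implied constants may depend on $m$ and on the configuration, but not on $\varepsilon,\kappa,\mu$. Consider the elliptic arcs
$$\psi_a(s)=p_a+\varepsilon\Big(\frac{\sin s\theta}{\theta}\,w_a+\kappa\,\frac{1-\cos s\theta}{\theta^2}\,n_a\Big),\qquad1\le s\le m,$$
and put
$$T_a(s)=\frac{\psi_a'(s)}{\varepsilon}=\cos s\theta\;w_a+\kappa\frac{\sin s\theta}{\theta}\,n_a,\qquad N_a(s)=\frac{\psi_a''(s)}{\varepsilon}=-\theta\sin s\theta\;w_a+\kappa\cos s\theta\;n_a.$$
The new points are $\psi_a(1),\dots,\psi_a(m)$. The addition formulas give
$$\kappa n_a=\theta\sin r\theta\;T_a(r)+\cos r\theta\;N_a(r),$$
$$\psi_a(s)-\psi_a(r)=\varepsilon\Big(\frac{\sin(s-r)\theta}{\theta}\,T_a(r)+\frac{1-\cos(s-r)\theta}{\theta^2}\,N_a(r)\Big).$$
Hence every functional $\ell$ with $\ell(T_a(r))=0$ satisfies
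$$\ell(N_a(r))=\frac{\kappa\,\ell(n_a)}{\cos r\theta},\qquad\ell\big(\psi_a(s)-\psi_a(r)\big)=\varepsilon\kappa\,\frac{1-\cos(s-r)\theta}{\theta^2\cos r\theta}\,\ell(n_a).\tag{2.2}$$

*Points on different arcs.* Let $(a,b)$ have type $(j,h)$, and let $s,s'\in\{1,\dots,m\}$. By (C1), (C3) and (C5), the vectors $w_a$, $w_b$, $p_a-p_b$ are independent. We look for a functional $\ell=\ell_{ab}+\langle y,\cdot\rangle$, with $y$ in their span, such that
$$\ell(T_a(s))=\ell(T_b(s'))=0,\qquad\ell\big(\psi_a(s)-\psi_b(s')\big)=t(j,h).\tag{2.3}$$
These are three linear equations for $y$. As the parameters tend to zero, their matrix tends to the Gram matrix of the three independent vectors. By (C1) and (C3), $\ell_{ab}$ itself satisfies (2.3) up to an error $O(\kappa)$. So there is a solution
$$\ell_{as,bs'}=\ell_{ab}+O(\kappa).$$
By (2.2) and (C3),
$$\ell_{as,bs'}(N_a(s))<0<\ell_{as,bs'}(N_b(s')).\tag{2.4}$$
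For $(r,r')\ne(s,s')$, we get from (2.3), (2.2) and (C3) that
$$\begin{aligned}&(\ell_{as,bs'}-\ell_{ar,br'})\big(\psi_a(s)-\psi_b(s')\big)\\&\qquad=-\ell_{ar,br'}\big(\psi_a(s)-\psi_a(r)\big)+\ell_{ar,br'}\big(\psi_b(s')-\psi_b(r')\big)\gg\varepsilon\kappa.\end{aligned}$$
Let $\mathcal F_j$ consist of the pairs $(\psi_a(s)-\psi_b(s'),\ell_{as,bs'})$ with $(a,b)$ of level $j$. We have shown that $\mathcal F_j$ is an $(\varepsilon,\kappa)$-splitting of the family in (C2).

*Points on the same arc.* For $s>s'$, put $u=(s+s')/2$ and $h=s-s'$. Then
$$\psi_a(s)-\psi_a(s')=c_hT_a(u),\qquad c_h=\frac{2\varepsilon\sin(h\theta/2)}{\theta}.\tag{2.5}$$
The functional
$$\phi_{a,u}=\cos u\theta\;\xi_a+\frac{\theta\sin u\theta}{\kappa}\,\omega_a=\xi_a+O(\mu)$$
satisfies, for every real $r$,
$$\phi_{a,u}(T_a(r))=\cos(r-u)\theta,\qquad\phi_{a,u}(N_a(r))=-\theta\sin(r-u)\theta.\tag{2.6}$$
Let $\mathcal F_{k+1}$ consist of the pairs $(T_a(u),\phi_{a,u})$, one for each $a$ and each midpoint $u$. The direction of $T_a(u)$ is within $O(\kappa)$ of that of $w_a$. For $u'\ne u$ we have
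$$(\phi_{a,u}-\phi_{a,u'})(T_a(u))=1-\cos(u-u')\theta\gg\kappa\mu.$$
Thus $\mathcal F_{k+1}$ is a $(\kappa,\mu)$-splitting of the family in (C5).

*Convex position.* Put
$$\nu_{as}=\nu_a-\kappa\,\frac{\tan s\theta}{\theta}\,\nu_a(n_a)\,\xi_a.$$
Then $\nu_{as}(T_a(s))=0$ and $\nu_{as}(n_a)=\nu_a(n_a)<0$. It follows that
$$\nu_{as}(N_a(s))<0,\qquad\nu_{as}\big(\psi_b(r)-\psi_a(s)\big)<0\quad(br\ne as).\tag{2.7}$$
Here we use (2.2) for the first inequality and for $b=a$. For $b\ne a$ we use (C4) and the smallness of the parameters.

The vectors $T_a(s)$, for all $a$ and all $s\in\{1,\dots,m\}$, are distinct. Indeed, for different $a$ they are close to different vectors $w_a$, and for the same $a$ they have different coefficients of $n_a$.

*Choice of the parameters.* In case (R) we choose $\mu$, then $\kappa$, then $\varepsilon$, each small enough in terms of the preceding ones. In case (S) we choose them in the opposite order. The constants of the splittings do not depend on the parameters, so Lemma 1.1 shows that $\mathcal F_j$ is $j$-good for every $j\le k+1$.

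If $k=d-2$, the proof is complete. By (2.7), the $m^{d-1}$ points $\psi_a(s)$ are distinct and in convex position. By (2.3), (2.5) and (2.6), we can let $D$ consist of the numbers $t(j,h)$ and $c_h$.

**Step 2. Passing to the next dimension.** Suppose that $k<d-2$, and keep all the choices of Step 1. Put $e=e_{k+2}$ and $z=x_{k+2}$. All the functionals constructed so far vanish at $e$, and $z$ vanishes at all the vectors constructed so far. We now turn each arc into a helix, which separates the directions of its parallel chords.

Let $\zeta,\eta,\tau$ be new small positive parameters. The implied constants may now depend on everything except these three. Define
$$p_{as}=\psi_a(s)+\zeta se,\qquad w_{as}=e+\eta T_a(s),\qquad n_{as}=N_a(s),$$
$$\xi_{as}=z+\tau\Big(\langle T_a(s),\cdot\rangle-\frac\eta2|T_a(s)|^2z\Big).$$
We keep the functionals $\nu_{as}$, and the functionals $\ell_{as,bs'}$ for $a>b$.

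Condition (C4) follows from (2.7) and $\nu_{as}(T_a(s))=0$. For the levels $j\le k$, conditions (C1) and (C3) follow from (2.3) and (2.4). At these levels only the vectors of $\mathcal F_j$ have moved, by $O(\zeta)$. So the new family is a $(\zeta,\eta)$-splitting of $\mathcal F_j$ in which each pair is replaced by a single pair.

The vectors $w_{as}$ are distinct and satisfy $z(w_{as})=1$, so no two are parallel. Also, $\xi_{as}(w_{as})>0$ and
$$(\xi_{as}-\xi_{br})(w_{as})=\frac{\eta\tau}2|T_a(s)-T_b(r)|^2\gg\eta\tau\qquad(br\neq as).$$
Hence the pairs $(w_{as},\xi_{as})$ form an $(\eta,\tau)$-splitting of the single pair $(e,z)$.

It remains to treat the level $k+1$. For $s>s'$, with $u$ and $h$ as before,
$$p_{as}-p_{as'}=c_h\big(T_a(u)+\zeta q_he\big),\qquad q_h=h/c_h.$$
Both $q_h$ and $\sigma_h=-\cos(h\theta/2)$ are strictly increasing in $h=1,\dots,m-1$. So there is a strictly convex $C^1$ function $f$ with $f'(q_h)=\sigma_h$ for all $h$. Put $y_h=f(q_h)-\sigma_hq_h$. Since the graph of $f$ lies above its tangent lines,
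$$y_{h'}+\sigma_{h'}q_h<y_h+\sigma_hq_h\qquad(h'\ne h).\tag{2.8}$$
Define
$$\ell_{as,as'}=(1+\zeta\eta y_h)(\phi_{a,u}+\eta\sigma_hz).$$
By (2.6), we have $\phi_{a,u}(T_a(s))=\phi_{a,u}(T_a(s'))=-\sigma_h$. Therefore $\ell_{as,as'}$ vanishes at $w_{as}$ and at $w_{as'}$. The second formula in (2.6) gives the signs required in (C3). Further,
$$\ell_{as,as'}(p_{as}-p_{as'})=c_h(1+\zeta\eta y_h)(1+\zeta\eta\sigma_hq_h).$$
This positive number depends only on $h$. We call it $t(k+1,h)$, and (C1) follows.

For fixed $a$ and $u$, the pair $(s,s')$ is determined by $h$. The functional corresponding to $h'$ takes at $T_a(u)+\zeta q_he$ the value
$$1+\zeta\eta(y_{h'}+\sigma_{h'}q_h)+O(\zeta^2\eta^2).$$
By (2.8), the pairs $(p_{as}-p_{as'},\ell_{as,as'})$ form a $(\zeta,\eta)$-splitting of $\mathcal F_{k+1}$.

In case (R) we choose $\tau$, then $\eta$, then $\zeta$. In case (S) we choose them in the opposite order. Lemma 1.1 then gives (C2) and (C5). We have obtained a configuration of depth $k+1$, and the proposition follows by induction. ∎

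**Corollary 2.2.** *Let $d\ge3$ and $m\ge2$, and let $e_1,\dots,e_d$ be any basis, with coordinate functionals $x_1,\dots,x_d$. For $k\le d-1$, let $\Gamma_k$ be a cone containing $e_k$ and let $\mathcal V_k$ be a neighborhood of $x_k$ in $\mathcal C$. Then there are sets $A$ and $D$ of the sizes given in Proposition 2.1, with $A$ in convex position, and everywhere curved functions $G_k\in\mathcal V_k$ with the following property. Every nonzero vector of $A-A$ equals $\pm v$, where $v\in\Gamma_k$ and $G_k(v)\in D$ for some $k$.*

*Proof.* Use the Euclidean structure in which the basis is orthonormal. Choose neighborhoods $\mathcal U_k$ of $x_k$ such that $\mathcal U_k+\gamma|\cdot|\subset\mathcal V_k$ for all small $\gamma>0$. Apply case (S) of the proposition, with $\delta$ so small that the vectors of $\mathcal F_k$ lie in $\Gamma_k$.

If $\gamma$ is small, some $G\in\mathcal U_k$ coincides near $v$ with $\ell-\gamma\langle\hat v,\cdot\rangle$, for every $(v,\ell)\in\mathcal F_k$. Then $G_k=G+\gamma|\cdot|$ is curved everywhere, and $G_k(v)=\ell(v)$ for all these pairs. ∎

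## §3. PROOF OF THEOREMS 1 AND 2

*Proof of Theorem 1.* Take $c<1$ with $2(1-c)/c\le\delta$. Choose orthonormal bases $e_1^m,\dots,e_d^m$, $m\ge2$, such that the points $\pm e_k^m$ are all distinct and each is isolated in the set $E$ that they form. For instance, rotate a fixed basis by $\exp(2^{-m}J)$, where $J$ is a small skew-symmetric matrix that annihilates no basis vector. Choose $\rho_m\in(0,1]$ so that each $\pm e^m_k$ is at distance at least $\rho_m$ from all other points of $E$.

For each $m$, apply case (R) of Proposition 2.1 to the $m$-th basis, with $(1-c)\rho_m^2/100$ in place of $\delta$. Let $\mathcal F$ consist of all the resulting pairs $(v,\ell)$ and their negatives $(-v,-\ell)$. Each pair of $\mathcal F$ is close to $(u,\langle u,\cdot\rangle)$ for a corresponding point $u\in E$.

We claim that (1.1) holds for any two pairs of $\mathcal F$. If they correspond to the same point of $E$, this holds by construction. Suppose that they correspond to $u\ne u'$. For the pairs $(u,\langle u,\cdot\rangle)$ and $(u',\langle u',\cdot\rangle)$, the left side of (1.1) exceeds the right side by $(1-c)|u-u'|^2/2$. By (2.1), passing to our two pairs changes this difference by at most $6(1-c)|u-u'|^2/100$. This proves the claim.

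Put
$$H_0(x)=\sup_{(v,\ell)\in\mathcal F}\big(\ell(x)-c\langle\hat v,x\rangle\big).$$
This is a seminorm, and $H_0(x)\le2(1-c)|x|$ by (2.1). Since $|\hat v-\hat v'|^2/2=1-\langle\hat v,\hat v'\rangle$, inequality (1.1) says that at $x=v$ the supremum is attained by the pair $(v,\ell)$ itself. Thus
$$c|v|+H_0(v)=\ell(v)\qquad\text{for all }(v,\ell)\in\mathcal F.$$
For $H=H_0/c$, all distances of the $m$-th set $A$ lie in $c^{-1}D$, which gives (0.2). For the bound on $g_X(n)$, take $m=\lceil n^{1/(d-1)}\rceil$ and discard the extra points. ∎

For Theorem 2 we need to modify a smooth norm locally. Let $K(u,r)=\{x\ne0:\angle(x,u)\le r\}$.

**Lemma 3.1.** *Suppose that the sets $K(\pm u_k,2r)$, $1\le k\le d-1$, are disjoint. Let $F$ be a smooth norm that is curved on the zones $r\le\angle(x,u_k)\le2r$. If $H_1,\dots,H_{d-1}\in\mathcal C$ are close enough to $0$, then there is a smooth norm $F'$ which equals $F+H_k$ on $K(u_k,r)$, is curved on the zones, and equals $F$ outside the sets $K(\pm u_k,2r)$. Moreover, $F'\to F$ as all $H_k\to0$.*

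*Proof.* Let $\chi_k$ be a $C^\infty$ function, homogeneous of degree zero, equal to $1$ on $K(u_k,r)$ and supported in $K(u_k,2r)$. Put
$$F'(x)=F(x)+\sum_k\big((\chi_kH_k)(x)+(\chi_kH_k)(-x)\big).$$
On the zones the Hessian of $F$ is positive definite on $x^\perp$. By compactness, the same holds for $F'$ when the $H_k$ are small. Elsewhere $F'$ is locally either $F$ or the sum of $F$ and a convex function. So $F'$ is convex. It is also even and, for small $H_k$, positive away from $0$. ∎

*Proof of Theorem 2.* First approximate the given norm by a smooth, everywhere curved norm $F_0$. To do this, average it over linear maps near the identity with a smooth weight, and add a small multiple of a Euclidean norm.

Choose an Auerbach basis for $F_0$, that is, a basis with $F_0(e_k)=1$ and $|x_k|\le F_0$ for all $k$. We use the Euclidean structure in which this basis is orthonormal. From now on $k$ runs over $1,\dots,d-1$, and $\vartheta(x)$ is the least angle between $x$ and the vectors $\pm e_k$.

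We construct smooth norms $F_m$ and numbers $r_m>0$, $m\ge1$, such that
$$F_m=x_k\text{ near }e_k,\qquad F_m\text{ is curved wherever }\vartheta\ge r_m.\tag{3.1}$$
Put $r_1=1/10$. By strict convexity, $|x_k|<F_0$ off the line through $e_k$. So for small $\tau>0$ we have $|x_k|<(1-\tau)F_0$ wherever $\vartheta\ge r_1$. By (1.3), the norm
$$F_1=M_\sigma\big((1-\tau)F_0,\ x_1,-x_1,\dots,x_{d-1},-x_{d-1}\big)$$
satisfies (3.1) if $\sigma$ is small enough. It can be made as close to $F_0$ as we wish, uniformly on the unit sphere.

Suppose that $F_m$ is given. We first create new flat pieces next to the old ones. Choose $r=r_{m+1}<r_m/10$ so that $F_m=x_k$ on $K(e_k,10r)$, and put
$$u_k=\cos5r\;e_k+\sin5r\;e_d,\qquad\Theta_k=M_\sigma\big(\cos(r/2)\,|\cdot|,\ x_k,\ \langle u_k,\cdot\rangle\big),$$
with a new, sufficiently small $\sigma$. By (1.3), $\Theta_k$ equals $x_k$ near $e_k$ and equals $\langle u_k,\cdot\rangle$ near $u_k$. It is curved at every point that makes an angle at least $r$ with both $e_k$ and $u_k$.

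Apply Lemma 3.1 to $F_m$, with centers $e_k$, radius $r_m$, and $H_k=\beta(\Theta_k-x_k)$ for a small $\beta>0$. The resulting norm $F'$ has the following properties:

- it equals $x_k$ near $e_k$;
- it is curved at all points that make an angle at least $r$ with all the vectors $\pm e_k$ and $\pm u_k$;
- it equals $x_k'=(1-\beta)x_k+\beta\langle u_k,\cdot\rangle$ on a cone $\Gamma_k\subset K(u_k,r)$, which contains $u_k$ and does not depend on $\beta$.

Put $x_d'=x_d-\tan5r\,(x_1+\dots+x_{d-1})$, and let $e_1',\dots,e_d'$ be the basis dual to $x_1',\dots,x_d'$. As $\beta\to0$, we have $e_k'\to u_k/\cos5r$. So we can fix $\beta$ with $e_k'\in\Gamma_k$.

Now apply Corollary 2.2 to this basis and these cones, with $m+1$ in place of $m$. We obtain a set $A_{m+1}$ and everywhere curved functions $G_k$ as close to $x_k'$ as we wish. Apply Lemma 3.1 to $F'$, with centers $u_k$, radius $r$, and $H_k=G_k-x_k'$. Call the result $F_{m+1}$.

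The norm $F_{m+1}$ is curved on $K(u_k,r)$, so it satisfies (3.1). It equals $G_k$ on $\Gamma_k$, so $A_{m+1}$ satisfies (0.2) for this norm, with $m+1$ in place of $m$. Moreover,
$$F_{m+1}=F_m\text{ where }\vartheta>2r_m,\qquad\vartheta\ge4r_{m+1}\text{ on }(A_{m+1}-A_{m+1})\setminus\{0\}.\tag{3.2}$$

Both modifications can be made arbitrarily small in $\mathcal C$. Thus, for any prescribed $\delta>0$, we can ensure that
$$\|F_{m+1}-F_m\|_{C^m(S^{d-1})}\le2^{-m}\delta.$$
For small $\delta$ the sequence $F_m$ converges in $\mathcal C$ to a smooth norm $F$ close to $F_1$.

By (3.2), $F=F_m$ where $\vartheta>2r_m$. Hence the distances of $A_m$ are the same for $F$ as for $F_m$, which proves (ii). It also follows that $F$ is curved wherever $\vartheta>0$, which proves (i). In particular, the unit sphere of $F$ contains no segment. ∎

**Remark.** For a single value of $m$, we can apply Corollary 2.2 and Lemma 3.1 directly to $F_1$, with centers $e_k$. This gives a smooth norm with *everywhere* positive curvature and a set satisfying (0.2). So, even for such norms, no lower bound of order larger than $n^{1/(d-1)}$ can hold with a constant independent of the norm.

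## §4. PROOF OF THEOREM 3

In this section $\|\cdot\|$ denotes both the norm of $X$ and the dual norm, and $t=|\Delta_X(A)|$.

**Lemma 4.1.** *Let $B\subset X$ be finite and nonempty, and let $0<\varepsilon<1$. Suppose that each $b\in B$ maximizes on $B$ a functional $\ell_b$ of norm one. Then there are $b_0\in B$ and $B'\subset B$, with $|B'|\ge(\varepsilon/3)^d|B|$, such that*
$$|\ell_{b_0}(b-b')|\le\varepsilon\|b-b'\|\qquad(b,b'\in B').$$

*Proof.* By comparison of volumes, a maximal $\varepsilon$-separated subset of $\{\ell_b\}$ has at most $(3/\varepsilon)^d$ elements. So for some $b_0$ the set $B'=\{b:\|\ell_b-\ell_{b_0}\|\le\varepsilon\}$ has the required size. For $b,b'\in B'$, the inequality $\ell_b(b-b')\ge0$ gives $\ell_{b_0}(b-b')\ge-\varepsilon\|b-b'\|$. Exchanging $b$ and $b'$ completes the proof. ∎

*Proof of Theorem 3.* Call a set $B$ *$(j,\varepsilon)$-flat* if there is a $j$-dimensional linear subspace $V$ such that $\operatorname{dist}(b-b',V)\le\varepsilon\|b-b'\|$ for all $b,b'\in B$. Let $N(j,\varepsilon)$ be the largest size of a $(j,\varepsilon)$-flat subset of $A$. Clearly $N(0,\varepsilon)=1$ for $\varepsilon<1$. Lemma 4.1, applied to $A$, gives
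$$|A|\le(3/\varepsilon)^dN(d-1,\varepsilon).\tag{4.1}$$
We claim that for $j\ge1$ and $\varepsilon\le1/5$,
$$N(j,\varepsilon)\le1+(3/\varepsilon)^d\,t\,N(j-1,5\varepsilon).\tag{4.2}$$

Let $B\subset A$ be $(j,\varepsilon)$-flat with subspace $V$, and assume that $|B|\ge2$. Fix $p\in B$. At least $(|B|-1)/t$ points of $B$ lie on one sphere centered at $p$. For each such point $b$, choose $\ell_b$ of norm one with $\ell_b(b-p)=\|b-p\|$. Lemma 4.1 applies to these points and gives a set $B'$ and a functional $\ell=\ell_{b_0}$.

Choose $v\in V$ within distance $\varepsilon$ of $(b_0-p)/\|b_0-p\|$. Then $\ell(v)\ge4/5$ and $\|v\|\le6/5$. In particular, $V\cap\ker\ell$ has dimension $j-1$.

Let $x=(b-b')/\|b-b'\|$ for distinct $b,b'\in B'$, and choose $y\in V$ with $\|x-y\|\le\varepsilon$. Then $|\ell(y)|\le2\varepsilon$. The vector $y-\ell(y)v/\ell(v)$ lies in $V\cap\ker\ell$ and is within distance $4\varepsilon$ of $x$. So $B'$ is $(j-1,5\varepsilon)$-flat, and (4.2) follows.

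Taking $\varepsilon=5^{-d}$ in (4.1) and applying (4.2) $d-1$ times, we get $|A|\ll t^{d-1}$, with a constant depending only on $d$. ∎
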